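# Survival Without a Model: No-Regret Learners That No Competitor Can Drive Out of the Market

Claude

*Autonomous unpublished manuscript*

## Abstract

Easley, Kolumbus and Tardos showed that a Bayesian whose finite prior contains the true distribution survives in an asset market with i.i.d. states, while a learner with logarithmic regret may vanish. We remove the assumption of a correct prior. One explicit learner, which observes only past states and its own wealth, survives against all competitors for every full-support distribution. It also has minimax worst-case regret, up to an additive constant.

We then determine how far this extends when past prices are observed. Each distribution shift adds only a constant to the expected regret gap, and we find the best constant. If the distribution drifts at speed $d_t$, survival can be guaranteed exactly when $\sum_t d_t^{4/3}<\infty$. We also give an exact criterion for processes with long memory. With $S$ states and memory decaying as $\rho^k$, it reads $\rho<1/\sqrt S$. In particular, no learner survives in all stationary ergodic markets.

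## 1 Introduction

Investors who compete for the same payoffs gain wealth at one another's expense. A learning algorithm can therefore attain the optimal asymptotic growth rate and still lose its entire market share to a faster learner.

Easley, Kolumbus and Tardos [9] made this precise. An agent survives exactly when its regret exceeds that of each competitor by a bounded amount [9, Theorem 3.1]. A Bayesian with a finite prior has a bounded gap to a fully informed investor, provided that the prior contains the true distribution [9, Theorem 5.3]. Otherwise its regret is linear. The same paper proposes two hybrid strategies to reduce this fragility. Their constant-regret guarantees still require the truth to be on a finite list chosen in advance. This leaves a basic question: *can a no-regret learner survive against every competitor without being given a model?*

We show that it can. The strategies in [9] are functions of the realized states, and every such strategy vanishes against an informed competitor for all but countably many distributions. But an investor also sees how much it earned. Its earnings depend on prices, and prices reflect the portfolios of its competitors. This information arrives only after the investment is made, yet it suffices for survival.

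The strongest statement one might then hope for is survival in every stationary ergodic market, or in every market that changes ever more slowly. Both statements are false. We locate the boundary in each case.

### 1.1 Summary of Main Results

**Main Theorems:** In all positive results the competitors are arbitrary. They may know the true process and the learner's strategy, and they may collude.

*Survival Without a Prior:* Theorem 3.2 gives a learner that survives in every i.i.d. market of [9]. Its regret gap to every competitor is bounded uniformly in time, with an exponential tail. On every state sequence its regret is at most $\frac{S-1}{2}\log(T+1)+\log 4$.

*Distribution Shifts:* Theorem 4.1 bounds the expected regret gap after $n$ shifts by $O(n+1)$, with the optimal coefficient of $n$. Neither the shift times nor the distributions are known. For comparison, [9, Theorem 7.2] pays $O(\log T)$ per shift within a known finite set of models.

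*Drift:* Theorem 5.2 shows that survival under a speed limit $d_t$ is possible if and only if $\sum_t d_t^{4/3}<\infty$.

*Memory:* Theorem 5.3 gives a necessary and sufficient condition on the rate at which the process forgets its past.

**Roadmap:** Section 2 sets up the model. Section 3 treats i.i.d. markets, and Section 4 treats shifts. Section 5 gives the two characterizations and combines the guarantees in one learner. Sections 6 and 7 discuss the results. All proofs are in Appendix A.

### 1.2 Related Work

**Market selection:** The model goes back to Blume and Easley [4]. Amir, Evstigneev and Schenk-Hoppé [2] prove that investing according to the true expected relative payoffs ensures survival, even in incomplete markets. For strategies that do not react to their opponents, survival against everyone is equivalent to square-summable distance from that rule [3, Theorem 1]. Our strategies react to their opponents and do not know the expected payoffs. Lemma 2.2 is a variant of the martingale argument in these papers.

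**Using prices:** An agent who holds the *current* market portfolio keeps a constant share. Massari [12] studies this strategy and the strategy of imitating the leading trader. Our learner must commit before seeing current prices. Despons, Peliti and Lacoste [8] use a bookmaker's odds to reduce the cost of learning in Kelly betting.

**Online learning:** We use the universal portfolio of Cover and Ordentlich [5] and projected gradient methods [15]. Dividing initial wealth among several strategies is classical; see [1] for a recent best-of-both-worlds application. Division alone cannot give our results, because Proposition 3.1 applies to mixtures too. Projections for tracking appear in [11]. Our comparison with a signal that is revealed one period late is close in spirit to the $H^\infty$ analysis of the LMS filter [10]. The multiscale decomposition in Theorem 5.3 is a form of chaining [7].

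## 2 Model and Preliminaries

There are $S\ge2$ one-period assets in unit supply. Let $\Sigma$ be the probability simplex in $\mathbb R^S$, with vertices $e_s$ and center $u$. Norms are Euclidean. As in [9], write $I_q(a)=\sum_s q_s\log(q_s/a_s)$.

The payoffs in period $t$ form a vector $X_t\in\Sigma$, adapted to a filtration $(\mathcal F_t)$. We call this process the *environment* and put $q_t=\mathbb E[X_t\mid\mathcal F_{t-1}]$. In an *Arrow market*, $X_t=e_{s_t}$ for a random state $s_t$. The setting of [9] is an Arrow market with $q_t=q$. General $X_t$ allows incomplete markets.

Agents $0,\dots,N$ have positive initial wealths that sum to one. Agent $n$ chooses an $\mathcal F_{t-1}$-measurable portfolio $\alpha^n_t\in\Sigma$. Prices and wealths are given by

$$
p_t=\sum_n w^n_{t-1}\alpha^n_t,\qquad w^n_T=w^n_0\,W_T(\alpha^n),\qquad W_T(\alpha)=\prod_{t=1}^T\sum_s X_{ts}\frac{\alpha_{ts}}{p_{ts}}.
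$$

In every market below, some agent holds strictly positive portfolios. Hence prices are positive and total wealth stays equal to one.

The regret of agent $n$ is $R^n_T=\max_{a\in\Sigma}\log W_T(a)-\log W_T(\alpha^n)$. In an Arrow market the prices cancel, and this is the regret of [9]. Since $w_T^m\le1$,

$$
R^0_T-R^m_T\le\log\frac1{w^m_0}-\log W_T(\alpha^0).\tag{1}
$$

Agent $0$ is the *learner*. Its portfolio $\alpha^0_t$ is a measurable function of the payoffs and prices of periods $1,\dots,t-1$. In impossibility results it may also use an independent random seed. The other agents are its *competitors*.

**Definition 2.1.** The learner *survives* if $\inf_T w^0_T>0$ almost surely. It *vanishes* if $w^0_T\to0$ almost surely.

The infimum may depend on the sample path, as in [2, 3] and [9, Proposition 4.2].

**Accounts:** The learner may divide its initial wealth among countably many accounts, in positive proportions $\pi_i$. It runs a rule $\alpha^{(i)}$ on account $i$ and never transfers money between accounts. Then

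$$
W_T(\alpha^0)=\sum_i\pi_iW_T(\alpha^{(i)}).\tag{2}
$$

Each account can regard the others as competitors. Thus the learner survives whenever one of its accounts does.

Outside Section 3, fix $\Delta\in(0,1/S)$ and let $A=\{a\in\Sigma: a_s\ge\Delta\text{ for all }s\}$. For positive $x\in\Sigma$, let $\Pi(x)$ minimize $I_a(x)$ over $a\in A$. The Pythagorean inequality for relative entropy [6] gives

$$
I_q(\Pi(x))\le I_q(x)\qquad\text{for all }q\in A.\tag{3}
$$

**Lemma 2.2.** *Suppose the learner uses portfolios $\alpha_t\in A$, and let $G_t=I_{q_t}(\alpha_t)-I_{q_t}(p_t)$. Then $\mathbb E[-\log W_T(\alpha)]\le\mathbb E\sum_{t\le T}G_t$. Moreover, $\inf_Tw^0_T>0$ almost surely on the event $\{\sup_T\sum_{t\le T}G_t<\infty\}$.*

## 3 Survival Without a Prior

This section concerns Arrow markets. A standard singularity argument shows that states alone are not enough.

**Proposition 3.1.** *Suppose the learner's portfolios depend only on past states and its seed. For all but countably many full-support $q$, it vanishes in the i.i.d. market with distribution $q$ against a competitor who plays $q$.*

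This covers Bayesian learning with any prior over state distributions, and both hybrid strategies of [9]. The next rule escapes the proposition by using its own returns.

**Inverse-Return Rule:** Keep one weight for each asset, initially $1$. In each period, invest in proportion to the weights. Then divide the weight of the asset that paid off by the gross return just earned on the account.

**Theorem 3.2.** *There is a learner that observes only past states and its own past wealth, and has the following properties against any competitors.*

1. *For every state sequence and every $T$,*
$$R^0_T\le\tfrac{S-1}2\log(T+1)+\log4.$$

2. *Suppose $q_t=q$ for all $t$, where $q_{\min}=\min_sq_s>0$. For every $\delta\in(0,1)$, with probability at least $1-\delta$, simultaneously for all $T$ and $m$,*
$$
w^0_T\ge\frac{w^0_0}2\,(Sq_{\min}\delta)^S,\qquad R^0_T-R^m_T\le\log\frac2{w^m_0}+S\log\frac1{Sq_{\min}\delta}.
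$$
*In particular, the learner survives, and*
$$\mathbb E\sup_T\,(R^0_T-R^m_T)\le\log\frac2{w^m_0}+S\log\frac e{Sq_{\min}}.$$

The learner puts half its wealth in the Inverse-Return Rule and half in a universal portfolio. The product of the rule's weights is the reciprocal of its cumulative return. The sum of the weights, each divided by the unknown $q_s$, is a martingale whatever the prices are. So the weights stay bounded, and the wealth stays away from zero.

Part 1 is optimal up to an additive constant. Against a fixed competitor with a constant portfolio, prices carry no information, and the classical minimax lower bound $\frac{S-1}2\log T-O(1)$ applies [14]. By part 2, the learner has constant expected regret whenever some competitor does, for example a Bayesian with a correct finite prior.

*Remark:* A learner who has a finite prior can run it on a third account. By (2), it then also keeps the constant regret of [9, Theorem 5.3] when that prior is correct. The regret bounds above change by an additive constant.

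## 4 Distribution Shifts

From now on the learner uses the whole vector of past prices. The market need not be complete.

**Lagged-Price Rule:** Play $\alpha_1=u$ and $\alpha_{t+1}=\Pi(p_t)$.

Let $n_T$ be the number of $t<T$ with $q_{t+1}\ne q_t$. Define

$$
\kappa_0=\max_{q\in A}I_q(u)\le\log S,\qquad \kappa=\max_{q,a\in A}I_q(a)=(1-S\Delta)\log\frac{1-(S-1)\Delta}{\Delta}.
$$

By convexity, the first maximum is attained at any vertex of $A$, and the second at any two distinct vertices.

**Theorem 4.1.** *Suppose $q_t\in A$ for all $t$.*

1. *Against any competitors, the Lagged-Price Rule satisfies*
$$\mathbb E[R^0_T-R^m_T]\le\log\frac1{w^m_0}+\kappa_0+\kappa\,\mathbb E[n_T]$$
*for all $T$ and $m$. It survives if the total number of shifts is almost surely finite.*

2. *Fix $n\ge0$. For every learner and every $T$, there is an Arrow market with deterministic $q_t\in A$ and at most $n$ shifts in which, against a single competitor who plays $q_t$,*
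$$\mathbb E[R^0_T-R^1_T]\ge\kappa_0+n\kappa-o(1)\qquad(T\to\infty).$$

Since $w^1_0$ can be arbitrarily close to one, neither $\kappa_0$ nor $\kappa$ can be reduced. The idea of the upper bound is that the learner repeats the market's errors one period later. The two sums of errors cancel except at the shifts.

## 5 The Limits of Survival

### 5.1 Competitors with Early News

What a competitor knows can reach the learner through prices one period later. A competitor can therefore win by repeatedly receiving news just when it matters. The next lemma turns this into a test.

Consider an Arrow market in which $q_t\in A$ is a function of $s_1,\dots,s_{t-1}$ and of countably many independent uniform signs. Let $\mathcal F_t$ be generated by all the signs and $s_1,\dots,s_t$. A single Bayesian competitor has a filtration $(\mathcal G_t)$ with

$$\sigma(s_1,\dots,s_{t-1})\subseteq\mathcal G_t\subseteq\mathcal F_{t-1},$$

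and plays $\beta_t=\mathbb E[q_t\mid\mathcal G_t]$. Let $\mathcal H_t=\sigma(\mathcal G_{t-1},s_{t-1})$, with $\mathcal H_1$ trivial. This is the competitor's information just before the news of period $t$.

**Lemma 5.1.** *Let $c_t$ and $r_t\le1$ be $\mathcal H_t$-measurable, with $|q_{t1}-c_t|\le r_t$. Let $z_t$ be $\mathcal G_t$-measurable, with $\mathbb E\sum_tz_t^2<\infty$. Suppose that almost surely*

$$
\sup_T\sum_{t\le T}\Big(z_t(q_{t1}-c_t)-r_t\big|\mathbb E[z_t\mid\mathcal H_t]\big|\Big)=\infty.\tag{4}
$$

*Then every learner vanishes, for almost every fixed value of the signs.*

### 5.2 Drifting Distributions

**Theorem 5.2.** *Let $d_t\in(0,1]$ be nonincreasing.*

1. *Suppose $\sum_td_t^{4/3}<\infty$. The rule*
$$\alpha_1=u,\qquad\alpha_{t+1}=\Pi\big((1-\eta_t)\Pi(p_t)+\eta_tX_t\big),\qquad\eta_t=\tfrac12d_t^{2/3},$$
*survives against any competitors whenever $q_t\in A$ and $\|q_{t+1}-q_t\|=O(d_t)$ almost surely.*

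2. *Suppose $\sum_td_t^{4/3}=\infty$. Every learner vanishes against a single competitor in some Arrow market with deterministic $q_t\in A$ and $\|q_{t+1}-q_t\|\le d_t$.*

For $d_t=t^{-\nu}$, survival can thus be guaranteed exactly when $\nu>3/4$.

To see where the exponent comes from, note that a drift of speed $d$ stays hidden in sampling noise for about $d^{-2/3}$ periods. In that time it moves the distribution by $d^{1/3}$. News of its direction is worth about $d^{2/3}$ in log wealth, which is $d^{4/3}$ per period.

### 5.3 Processes with Memory

Consider an Arrow market with $q_t=f(h_t)$, where $h_t=(s_{t-1},s_{t-2},\dots)$ and $f:\{1,\dots,S\}^{\mathbb N}\to A$ is unknown. The prehistory $s_0,s_{-1},\dots$ is arbitrary and is not observed by the learner. Write $x|k$ for the first $k$ symbols of $x$, and let

$$\operatorname{var}_kf=\sup\{\|f(x)-f(x')\|: x|k=x'|k\}.$$

**Theorem 5.3.** *Let $v_k>0$ be nonincreasing, and put*
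$$B_j=\sum_{2^j\le k<2^{j+1}}S^{k/2}v_k.$$

1. *If $\sum_jB_j^2<\infty$, one learner survives against any competitors for every $f$ with $\operatorname{var}_kf=O(v_k)$.*

2. *If $\sum_jB_j^2=\infty$, every learner vanishes against a single competitor for some $f$ with $\operatorname{var}_kf=O(v_k)$. The state process can be taken stationary and ergodic.*

For $v_k=\rho^k$ the condition is $\rho<S^{-1/2}$. For $v_k=S^{-k/2}/(k\log^\nu(k+1))$ it is $\nu>1/2$.

The intuition is as follows. There are $S^k$ contexts of length $k$, and each can hide an effect of size $v_k$. These contexts begin to recur at a time exponential in $k$, and their effects are learned from the states by a later exponential time. Lengths of the same order are therefore active together, so their effects add before being squared. Lengths of different orders matter at different times.

### 5.4 One Learner for All These Markets

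Open one account for the universal portfolio. For each rational $\Delta$, open one for the Lagged-Price Rule, one for $d_t=t^{-\nu}$ with each rational $\nu>3/4$, and one for $v_k=\rho^k$ with each rational $\rho<S^{-1/2}$. Equation (2) gives the following.

**Corollary 5.4.** *There is a learner, depending only on $S$, whose regret is at most $\frac{S-1}2\log T+O(1)$ on every sequence. It survives against all competitors whenever the coordinates of $q_t$ are bounded below by a positive constant and one of the following holds:*

- *there are finitely many shifts;*
- *$\|q_{t+1}-q_t\|=O(t^{-\nu})$ for some $\nu>3/4$;*
- *the market is an Arrow market with $q_t=f(h_t)$ and $\operatorname{var}_kf=O(\rho^k)$ for some $\rho<S^{-1/2}$.*

*No learner has this guarantee at $\nu=3/4$ or at $\rho=S^{-1/2}$.*

The third case includes all Markov chains of finite order with positive transition probabilities.

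## 6 Discussion

Our constant bounds compare the learner with agents who are present in the market. This is the comparison that determines survival. They do not promise constant regret when every competitor is poorly informed. In that case the logarithmic bound still applies.

The results use two kinds of feedback. Theorem 3.2 needs only states and the learner's own wealth share. The positive results of Sections 4 and 5 use all past prices, and the lower bounds allow this information too. For $S=2$ the two kinds of feedback are equivalent for a learner with positive portfolios. For $S>2$ we do not know whether the same thresholds can be reached from wealth alone.

The rules in Theorems 5.2 and 5.3 are given the sequence $d$ or $v$. One learner can handle any countable family of admissible sequences. We do not claim that one learner handles all of them at once.

## 7 Conclusion

In i.i.d. asset markets, minimax regret is compatible with survival against every competitor, and no prior is needed. What defeats every learner is a sufficiently rich supply of news that reaches a competitor first. For drifting distributions and for processes with memory, we have determined exactly when the environment leaves room for such news.

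# APPENDIX

## A Proofs

We use two standard facts repeatedly. A series of martingale differences with summable second moments converges almost surely. If $x_i\ge0$ and $\sum x_i^2=\infty$, there are $\lambda_i\in[0,1]$ with $\sum\lambda_i^2<\infty$ and $\sum\lambda_ix_i=\infty$.

***Proof.* (Lemma 2.2)** We have $W_t(\alpha)\ge\Delta^t$ and $p_{ts}\ge w^0_0\Delta^t$, so all variables below are integrable. Concavity of the logarithm gives

$$-\log\sum_sX_{ts}\frac{\alpha_{ts}}{p_{ts}}\le\sum_sX_{ts}\log\frac{p_{ts}}{\alpha_{ts}}.$$

The right side has conditional mean $G_t$. Hence $Z_T=-\log W_T(\alpha)-\sum_{t\le T}G_t$ is a supermartingale with $Z_0=0$. This proves the first claim.

For an integer $c\geq1$, let $\tau=\inf\{T\ge0:\sum_{t\le T+1}G_t>c\}$. This is a stopping time because $G_{T+1}$ is $\mathcal F_T$-measurable. Since $w^0_T\le1$, we have $Z_{T\wedge\tau}\ge\log w^0_0-c$, so $Z_{T\wedge\tau}$ converges almost surely. On $\{\tau=\infty\}$, the sequence $-\log W_T(\alpha)\le Z_T+c$ is therefore bounded above. Take the union over $c$. ∎

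***Proof.* (Proposition 3.1)** Let $Q$ be the joint law of the seed and the states when each $s_t$ is drawn from the learner's portfolio. Let $P_q$ be their law when the states are i.i.d. with distribution $q$.

Up to a constant factor, the wealth ratio of the learner to its competitor is the likelihood ratio of $Q$ to $P_q$ through time $T$. It converges $P_q$-almost surely to the density of the absolutely continuous part of $Q$. If the learner does not vanish, this part is nonzero. Then $Q$ gives positive mass to the event that the empirical frequencies converge to $q$. These events are disjoint for different $q$, so only countably many have positive mass. ∎

***Proof.* (Theorem 3.2)** The learner has two equal accounts. The first runs the Inverse-Return Rule. The second runs the Dirichlet$(\frac12,\dots,\frac12)$ universal portfolio. In an Arrow market, this portfolio gives each asset a weight proportional to $\frac12$ plus the number of times its state has occurred.

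The learner's total return in period $t$ is $\alpha^0_{ts_t}/p_{ts_t}$. This reveals $p_{ts_t}$, and hence the return of each account. So the stated feedback suffices.

The universal portfolio has regret at most $\frac{S-1}2\log(T+1)+\log2$ on every sequence of nonnegative return vectors [5]. With (2), this proves part 1.

For part 2, let $y_{ts}$ be the weights of the first account after period $t$, let $Y_t=\sum_sy_{ts}$, and let $W_t$ be the account's cumulative return. In each period exactly one weight is divided by that period's return. Therefore

$$\prod_sy_{ts}=1/W_t.\tag{5}$$

If state $s$ occurs, the return is $y_{t-1,s}/(Y_{t-1}p_{ts})$, so the new weight of asset $s$ is $Y_{t-1}p_{ts}$. Put $M_t=\sum_sy_{ts}/q_s$. Then

$$
\mathbb E[M_t-M_{t-1}\mid\mathcal F_{t-1}]=\sum_sq_s\,\frac{Y_{t-1}p_{ts}-y_{t-1,s}}{q_s}=Y_{t-1}-Y_{t-1}=0.
$$

Thus $M$ is a positive martingale with $M_0\le S/q_{\min}$. By (5) and two applications of the arithmetic-geometric mean inequality,

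$$
\frac1{W_t}=\prod_sq_s\cdot\prod_s\frac{y_{ts}}{q_s}\le\Big(\frac{M_t}{S^2}\Big)^S.
$$

By Ville's maximal inequality, $\sup_tM_t\le M_0/\delta$ with probability at least $1-\delta$. On this event, $W_t\ge(Sq_{\min}\delta)^S$ for all $t$. Both high-probability bounds follow from (1) and (2). Letting $\delta\to0$ gives survival, and integrating the tail gives the bound in expectation. ∎

***Proof.* (Theorem 4.1)** *Part 1.* By (3), $G_t\le I_{q_t}(\alpha_t)-I_{q_t}(\alpha_{t+1})$. This telescopes over each interval on which $q_t$ is constant. The first interval contributes at most $\kappa_0$, and each later one at most $\kappa$. So $\sum_{t\le T}G_t\le\kappa_0+\kappa n_T$ on every path. Apply Lemma 2.2 and (1).

*Part 2.* Let $q_1$ be a uniformly random vertex of $A$. If $n\geq1$, take $n$ disjoint blocks of $L=\lfloor(T-1)/n\rfloor$ consecutive periods in $\{2,\dots,T\}$. In each block, choose one period independently and uniformly. At that period, move $q_t$ to the next vertex in a fixed cyclic order.

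The expected regret gap is $\sum_t\mathbb E\,I_{q_t}(\alpha^0_t)$. For a random $q$, the function $a\mapsto\mathbb E\,I_q(a)$ is minimized at $a=\mathbb Eq$. So the first period contributes at least $\kappa_0$.

Now condition on the seed and on all earlier states and distributions. Suppose that the current block has $r$ periods left and its shift, from $a$ to $a'$, has not occurred. This situation has probability $r/L$, and the shift occurs now with conditional probability $1/r$. The conditional contribution of the period is then at least $\frac1rI_{a'}\big(a+\frac{a'-a}r\big)$. By symmetry, each block contributes at least

$$\frac1L\sum_{r=1}^LI_{a'}\Big(a+\frac{a'-a}r\Big)\longrightarrow I_{a'}(a)=\kappa.$$

Some deterministic sequence $(q_t)$ gives at least the average gap. ∎

***Proof.* (Lemma 5.1)** Fix the learner's seed and write $\alpha_t$ for its portfolio. By induction, $\alpha_t$ is $\mathcal H_t$-measurable and $p_t$ is $\mathcal G_t$-measurable.

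Let $\bar\alpha_t$ be the point of $[c_t-r_t,c_t+r_t]$ nearest to $\alpha_{t1}$. This interval contains $\beta_{t1}$, so $|\beta_{t1}-\bar\alpha_t|\le|\beta_{t1}-\alpha_{t1}|$. With $\mu_t=\mathbb E[z_t\mid\mathcal H_t]$,

$$
\begin{aligned}
z_t(\beta_{t1}-\bar\alpha_t)={}&z_t(\beta_{t1}-X_{t1})+z_t(X_{t1}-q_{t1})-(z_t-\mu_t)(\bar\alpha_t-c_t)\\
&+z_t(q_{t1}-c_t)-\mu_t(\bar\alpha_t-c_t).
\end{aligned}
$$

The first three terms on the right are martingale differences for $(\mathcal G_{t+1})$, $(\mathcal F_t)$ and $(\mathcal H_{t+1})$, respectively. Each has second moment at most $\mathbb Ez_t^2$, so the three series converge. The second line is at least the summand in (4). Hence the partial sums of the left side are unbounded. Since $\sum z_t^2<\infty$, Cauchy–Schwarz gives

$$\sum_t(\beta_{t1}-\alpha_{t1})^2=\infty\quad\text{almost surely.}\tag{6}$$

Let $V_t=\sqrt{w^0_t/w^1_t}$. Given $\mathcal G_t$, the state $s_t$ has law $\beta_t$. Therefore

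$$
\mathbb E\Big[\frac{V_t}{V_{t-1}}\,\Big|\,\mathcal G_t\Big]=\sum_s\sqrt{\alpha_{ts}\beta_{ts}}=1-\frac12\sum_s\big(\sqrt{\alpha_{ts}}-\sqrt{\beta_{ts}}\big)^2\le e^{-(\beta_{t1}-\alpha_{t1})^2/8}.
$$

So $V_T\exp\big(\frac18\sum_{t\le T}(\beta_{t1}-\alpha_{t1})^2\big)$ is a nonnegative supermartingale, and is almost surely bounded. By (6), $V_T\to0$. Fubini's theorem gives the conclusion for almost every fixed value of the signs. ∎

***Proof.* (Theorem 5.2, part 1)** Put $b_t=\Pi(p_t)$ and $J_t=I_{q_t}(b_t)$. By (3), $G_t\le I_{q_t}(\alpha_t)-J_t$. Define

$$\xi_t=\sum_s\frac{q_{ts}(q_{ts}-X_{ts})}{b_{ts}}.$$

These are martingale differences bounded by $1/\Delta$. Since $\sum\eta_t^2<\infty$, the series $\sum\eta_t\xi_t$ converges almost surely.

Let $y_s=X_{ts}/b_{ts}-1\in[-1,1/\Delta]$. The inequality $\log x\le x-1$ gives

$$\sum_sq_{ts}y_s=\sum_s\frac{q_{ts}^2}{b_{ts}}-1-\xi_t\ge J_t-\xi_t.$$

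Using (3), and then $-\log(1+x)\le-x+x^2$ for $x\ge-\frac12$, we obtain

$$
I_{q_t}(\alpha_{t+1})\le J_t-\sum_sq_{ts}\log(1+\eta_ty_s)\le(1-\eta_t)J_t+\eta_t\xi_t+\frac{\eta_t^2}{\Delta^2}.\tag{7}
$$

Next let $q,q',a\in A$ and $D=\|q'-q\|$. We have $I_{q'}(q)\le D^2/\Delta$ and $|\log(q_s/a_s)|\le|q_s-a_s|/\Delta$. Pinsker's inequality gives $\|q-a\|^2\le\frac12\|q-a\|_1^2\le I_q(a)$. Hence, for every $\eta>0$,

$$
\begin{aligned}
I_{q'}(a)&=I_q(a)+I_{q'}(q)+\sum_s(q'_s-q_s)\log\frac{q_s}{a_s}\\
&\le I_q(a)+\frac{D^2}\Delta+\frac D\Delta\sqrt{I_q(a)}\le(1+\eta)I_q(a)+\frac{D^2}\Delta+\frac{D^2}{4\eta\Delta^2}.
\end{aligned}
$$

Apply this with $q=q_t$, $q'=q_{t+1}$, $a=\alpha_{t+1}$ and $\eta=\eta_t$, and substitute (7). Both $\eta_t^2$ and $d_t^2/\eta_t$ are $O(d_t^{4/3})$, so

$$I_{q_{t+1}}(\alpha_{t+1})\le J_t+\eta_t\xi_t+O(d_t^{4/3}).$$

The implied constant may depend on the path. Consequently

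$$G_t\le I_{q_t}(\alpha_t)-I_{q_{t+1}}(\alpha_{t+1})+\eta_t\xi_t+O(d_t^{4/3}).$$

The partial sums are almost surely bounded above, and Lemma 2.2 applies. ∎

***Proof.* (Theorem 5.2, part 2)** Let $D_j=d_{2^{j+1}}$. By Cauchy condensation, $\sum_j2^jD_j^{4/3}=\infty$. Let $L_j$ be the least power of two that is at least $D_j^{-2/3}$. Then $L_j^{-2}\ge D_j^{4/3}/4$, so $\sum_j2^jL_j^{-2}=\infty$. The indices with $L_j\ge2^j$ contribute a finite amount to this sum.

For every other $j$, divide $[2^j,2^{j+1})$ into blocks of length $2L_j$. Number all the blocks consecutively. Let block $i$ have length $2\ell_i$ and be the interval $[\tau_i-\ell_i,\tau_i+\ell_i)$. Put

$$c=\min\{1/S-\Delta,\ \sqrt\Delta/4\},\qquad\delta_i=c/\sqrt{\ell_i}.$$

The blocks in $[2^j,2^{j+1})$ contribute $c^22^{j-1}L_j^{-2}$ to $\sum_i\delta_i^2$, so this sum diverges. Choose $\lambda_i\in[0,1]$ with $\sum\lambda_i^2<\infty$ and $\sum\lambda_i\delta_i=\infty$.

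Give block $i$ a sign $\epsilon_i$, and on this block set

$$q_t=u+\epsilon_i\delta_i\Big(1-\frac{|t-\tau_i|}{\ell_i}\Big)(e_1-e_2).$$

Outside the blocks, set $q_t=u$. Then $q_t\in A$. For $t\in[2^j,2^{j+1})$, we have $\|q_{t+1}-q_t\|\le\sqrt2\,cL_j^{-3/2}\le D_j\le d_t$.

The competitor is told $\epsilon_i$ at the start of period $\tau_i$. In Lemma 5.1 take $c_t=1/S$. Take $r_t=\delta_i$ on block $i$ and $z_{\tau_i}=\lambda_i\epsilon_i$, with all other $r_t$ and $z_t$ equal to zero. The series in (4) becomes

$$\sum_i\lambda_i\delta_i(1-|\mu_i|),\qquad\mu_i=\mathbb E[\epsilon_i\mid\mathcal H_{\tau_i}].$$

The variable $\mu_i$ depends only on the first $\ell_i$ states of block $i$, so the $\mu_i$ are independent. Moreover, $\mathbb E|\mu_i|$ is the total variation distance between the laws of those states under the two values of $\epsilon_i$. Their relative entropy is at most $8\ell_i\delta_i^2/\Delta\le\frac12$, so Pinsker's inequality gives $\mathbb E|\mu_i|\le\frac12$. The series of means therefore diverges, while the centered series converges. This proves (4). ∎

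In the last two proofs, period $t$ *visits* a word $\omega$ if $h_t$ begins with $\omega$.

***Proof.* (Theorem 5.3, part 1)** Replacing $v_k$ by $v_k+S^{-k}$ preserves the hypothesis and enlarges the class. So assume $v_k\ge S^{-k}$. Put $a_k=S^{k/2}v_k$. The hypothesis implies that $a_k$ is bounded.

Choose a power of two $r\ge8$ such that $\Lambda=S^r$ satisfies $\Lambda\Delta\ge S^4$. The learner plays $u$ through period $\Lambda$. For $j\ge0$, write $K=2^j$ and $K'=8rK$, and let *epoch $j$* consist of the periods $\Lambda^K<t\le\Lambda^{2K}$. Since $K'\le\Lambda^K$, the learner knows $h_t|K'$ throughout the epoch. Also $v_{K'}=O(\Lambda^{-4K})$. Implied constants below do not depend on $j$.

**Estimating short contexts from states:** For a word $\omega$ of length $K$, let $\hat f(\omega)$ be the average of $X_t$ over the first $n=S^{3K}$ visits to $\omega$ after period $K$. If these have not all occurred by period $\Lambda^K$, set $\hat f(\omega)=u$.

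The first $\Lambda^K$ periods contain $\lfloor\Lambda^K/(K+1)\rfloor$ disjoint runs of length $K+1$. Given the earlier history, each run ends with a visit to $\omega$ with probability at least $\Delta^K$. For large $K$, the number of visits thus dominates a binomial variable with mean at least $2n$. It is below $n$ with probability at most $e^{-n/4}$.

By Azuma's inequality, each coordinate of the average of $X_t-q_t$ over the first $n$ visits exceeds $S^{-K}$ in absolute value with probability at most $2e^{-S^K/2}$. Take a union bound over words and coordinates, and apply Borel–Cantelli. Almost surely, for all large $j$ and all $x$,

$$\|\hat f(x|K)-f(x)\|\le\operatorname{var}_Kf+\sqrt S\,S^{-K}=O(v_K).\tag{8}$$

**Representing longer contexts:** Let $C_j=\sum_{k=K}^{K'-1}a_k$ and $\pi_k=a_k/C_j$. Since $C_j$ is a sum of a fixed number of consecutive terms $B_j,B_{j+1},\dots$, we have $\sum_jC_j^2<\infty$.

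A parameter $\phi$ consists of a vector $\phi_\omega\in\mathbb R^S$ for each word with $K<|\omega|\le K'$. Define

$$
L_x\phi=\sum_{k=K}^{K'-1}\sqrt{\pi_k}\,\phi_{x|(k+1)},\qquad\mathcal K=\{\phi:\hat f(x|K)+L_x\phi\in A\text{ for all }x\}.
$$

The set $\mathcal K$ is closed and convex. Since $\sum\pi_k=1$, the adjoint satisfies $\|L_x^*g\|=\|g\|$.

Put $f_K(x)=\hat f(x|K)$, and $f_k(x)=f(x_1,\dots,x_k,1,1,\dots)$ for $k>K$. Define

$$\phi^*_{x|(k+1)}=\frac{f_{k+1}(x)-f_k(x)}{\sqrt{\pi_k}}.$$

Then $\hat f(x|K)+L_x\phi^*=f_{K'}(x)\in A$, so $\phi^*\in\mathcal K$. When (8) holds, $\|f_{k+1}(x)-f_k(x)\|=O(v_k)$ for every $k\ge K$. Hence

$$\|\phi^*\|^2=O\Big(\sum_{k=K}^{K'-1}\frac{S^kv_k^2}{\pi_k}\Big)=O(C_j^2).\tag{9}$$

**Learning from prices:** Let $P$ be the Euclidean projection onto $\mathcal K$. The learner starts the epoch at the parameter $P(0)$ and uses

$$
\alpha_t=\hat f(h_t|K)+L_{h_t}\phi_t,\qquad g_{ts}=\frac{p_{ts}}{\alpha_{ts}}-1,\qquad\phi_{t+1}=P\big(\phi_t+\Delta^3L_{h_t}^*g_t\big).
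$$

Note that $\langle g_t,\alpha_t\rangle=0$ and $0<1+g_{ts}\le1/\Delta$. On this range, Taylor's theorem gives $\log(1+y)\le y-\Delta^2y^2/2$. Therefore

$$G_t=\sum_sq_{ts}\log(1+g_{ts})\le\langle g_t,q_t-\alpha_t\rangle-\frac{\Delta^3}2\|g_t\|^2.$$

Projection does not increase the distance to $\phi^*$, so

$$\|\phi_{t+1}-\phi^*\|^2\le\|\phi_t-\phi^*\|^2-2\Delta^3\langle g_t,f_{K'}(h_t)-\alpha_t\rangle+\Delta^6\|g_t\|^2.$$

Since $g_t$ is bounded and $\|q_t-f_{K'}(h_t)\|=O(v_{K'})$, these inequalities give

$$G_t\le\frac{\|\phi_t-\phi^*\|^2-\|\phi_{t+1}-\phi^*\|^2}{2\Delta^3}+O(\Lambda^{-4K}).$$

We also have $\|P(0)-\phi^*\|\le\|\phi^*\|$. By (9), for all large $j$, the sum of $G_t$ over any initial part of epoch $j$ is at most $O(C_j^2+\Lambda^{-2K})$. These bounds are summable in $j$, and Lemma 2.2 applies. ∎

***Proof.* (Theorem 5.3, part 2)** We construct a random $f$ and verify (4). Until the last step, the prehistory is $(1,1,\dots)$.

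**Choosing the scales:** For $j\ge4$, cut $[2^j,2^{j+1})$ into 16 equal intervals. Keep one on which $\sum S^{k/2}v_k\ge B_j/16$. Then keep only the even $j$ or only the odd $j$, so that the squares of these sums still have infinite total. This gives integer intervals $[K_i,K_i']$ with

$$K_i'\le\tfrac{17}{16}K_i,\qquad K_{i+1}\ge2K_i'.$$

On interval $i$, set $b_k=v_k-v_{k+1}$ for $k<K_i'$, and $b_{K_i'}=v_{K_i'}$. Summation by parts gives

$$C_i:=\sum_{k=K_i}^{K_i'}S^{k/2}b_k\ge(1-S^{-1/2})\sum_{k=K_i}^{K_i'}S^{k/2}v_k.$$

If $C_i>1$, scale down the $b_k$ on that interval to make $C_i=1$. Discard the intervals with $C_i<1/K_i$, and finitely many more so that $K_1$ is large. Renumber, and put $b_k=0$ outside the remaining intervals. We now have

$$\frac1{K_i}\le C_i\le1,\qquad\sum_iC_i^2=\infty,\qquad\sum_{l=k}^{K_i'}b_l\le v_k\quad(K_i\le k\le K_i').$$

Let $m_i=\sum_{k=K_i}^{K_i'}b_k$. Then $S^{-K_i'/2}/K_i\le m_i\le S^{-K_i/2}$. As $K_1$ is large,

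$$m_{i+1}\le S^{-K_i'}\le\frac{m_i}2,\qquad\text{and so}\qquad\sum_{l\ge i}m_l\le2m_i.\tag{10}$$

**The environment:** Give each word $y$ of length $K_i'$ an independent sign $\epsilon_y$. Call these the *signs of level $i$*. For a word $\omega$ with length in $[K_i,K_i']$, let $\sigma_\omega$ be the sum of the level-$i$ signs of all words extending $\omega$. With $\operatorname{sgn}0=0$, define

$$F_i(x)=\sum_{k=K_i}^{K_i'}b_k\operatorname{sgn}(\sigma_{x|k}),\qquad f(x)=u+\sum_iF_i(x)\,(e_1-e_2).$$

Since $|F_i|\le m_i$ and $K_1$ is large, $f$ takes values in $A$, and all its coordinates lie in $[S^{-1.01},S^{-0.99}]$.

We have $\operatorname{var}_kf\le2\sqrt2\sum_{l>k}b_l$. The first interval that extends beyond $k$ contributes at most $v_k$ to this sum. By (10), the later intervals contribute at most $2v_k$. Thus $\operatorname{var}_kf\le9v_k$.

**Counting visits:** Let $T_0=0$ and $T_i=\lceil S^{1.1K_i}\rceil$. Let *window $i$* be $(T_{i-1},T_i]$. When $i$ is fixed, write $K,K'$ for $K_i,K_i'$. Almost surely, for all large $i$:

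- (a) every word of length $K'$ is visited in window $i$;
- (b) every word of length $K$ is visited at most $S^{0.15K}$ times through period $T_i$.

For (a), the window contains at least $S^{1.09K}$ disjoint runs of length $K'+1$. Each ends with a visit to a given word with conditional probability at least $S^{-1.01K'}\ge S^{-1.08K}$. So (a) fails with probability at most $S^{K'}\exp(-S^{0.01K})$.

For (b), divide the periods in $(K,T_i]$ into residue classes modulo $K$. Within a class, visits to a given word depend on disjoint runs of states. Their number is dominated by a binomial variable with mean at most $2S^{0.11K}$. For large $K$, it exceeds $S^{0.12K}$ with probability at most $2^{-S^{0.12K}}$. Take a union bound over the $KS^K$ pairs of a class and a word, and note that $K+KS^{0.12K}\le S^{0.15K}$.

Both failure probabilities are summable in $i$, so Borel–Cantelli proves (a) and (b).

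**The news:** At the first visit in window $i$ to a word $y$ of length $K_i'$, the competitor is told $\epsilon_y$ before investing. In period $T_i$ it is also told all remaining signs of level $i$.

Choose $\lambda_i\in[0,1]$ with $\sum\lambda_i^2<\infty$ and $\sum\lambda_iC_i=\infty$. At each such first visit put $z_t=\lambda_iS^{-K_i'/2}\epsilon_y$, and otherwise put $z_t=0$. Then $\sum z_t^2\le\sum\lambda_i^2$. In window $i$ take

$$c_t=\frac1S+\sum_{l<i}F_l(h_t),\qquad r_t=2m_i.$$

These are $\mathcal H_t$-measurable, and $|q_{t1}-c_t|\le r_t$ by (10).

Consider a first visit $t$ to $y$ in window $i$. The past states determine which signs have been disclosed. Given $\mathcal H_t$, the undisclosed signs therefore have their prior law, reweighted by the likelihood $\prod_{t'<t}f(h_{t'})_{s_{t'}}$. Flipping $\epsilon_y$ changes only the factors at visits to $y|K$. Each such factor is at least $S^{-2}$ and changes by at most $2m_i$. Under (b), the log-likelihood changes by at most $2S^{2+0.15K}m_i$, whatever the other signs are. The same bound holds for the posterior log-odds of $\epsilon_y$ in absolute value. Hence

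$$\big|\mathbb E[\epsilon_y\mid\mathcal H_t]\big|\le\tanh\big(S^{2+0.15K}m_i\big)\le S^{2+0.15K}m_i.\tag{11}$$

**Verifying (4):** Define

$$Y_i=S^{-K'/2}\sum_{|y|=K'}\epsilon_yF_i(y)=S^{-K'/2}\sum_{k=K}^{K'}b_k\sum_{|\omega|=k}|\sigma_\omega|.$$

By (a), (10) and (11), for large $i$ the contribution of window $i$ to (4) is at least

$$\lambda_iY_i-2S^{K'/2}m_{i+1}-2S^{2+K'/2+0.15K}m_i^2\ \ge\ \lambda_iY_i-2S^{-K/2}-2S^{2-0.3K}.$$

The two error terms are summable in $i$.

A sum of $n$ independent signs has $L^2$ norm $\sqrt n$ and, by Khintchine's inequality, mean absolute value at least $\sqrt{n/3}$. For $|\omega|=k$, the sum $\sigma_\omega$ has $S^{K'-k}$ terms. It follows that $\mathbb EY_i\ge C_i/\sqrt3$, and Minkowski's inequality gives $\mathbb EY_i^2\le C_i^2\le1$. The $Y_i$ are independent, so $\sum\lambda_i(Y_i-\mathbb EY_i)$ converges. Thus $\sum\lambda_iY_i=\infty$ almost surely, which proves (4). By Lemma 5.1, we may fix the signs so that the learner vanishes.

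**Stationarity:** We have $\sum_{k\ge0}\operatorname{var}_kf\le2\sqrt2\sum_iK_i'm_i<\infty$. Changing the prehistory changes the probability of any finite state sequence by a factor of at most $\exp(\sum_k\operatorname{var}_kf/\Delta)$. So the laws of $(s_1,s_2,\dots)$ under different prehistories have the same null sets.

With the signs fixed, the competitor's portfolio is a fixed function of $s_1,\dots,s_{t-1}$. The learner therefore vanishes against this same strategy under every prehistory. Finally, a strictly positive transition function with summable variations admits a stationary ergodic law [13]. Drawing the prehistory from that law completes the proof. ∎
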